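\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\HH}{{\rm H}}
\newcommand{\VV}{{\rm V}}
\newcommand{\NN}{{\rm N}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u_\eps}
\newcommand{\ul}{\overline u}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Weak convergence for rotating fluids]{A short proof of weak
convergence\\ for inhomogeneous rotating fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
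\maketitle

{\small\noindent{\bf Abstract.}
We give a short proof of the theorem of Gallagher and Saint-Raymond on the
fast rotation limit of Leray solutions with a variable rotation vector
$B=b(x_h)e_3$. The oscillations are recorded in a trace class operator which
commutes with the Coriolis operator. They have no effect on the mean flow
because the product of a symmetric and a skew-symmetric matrix has trace
zero. This argument applies to every bounded, divergence free $B$. An
explicit solution shows that the no-slip condition in the original
statement, and a dissipation identity deduced from it, are false. The theorem
is proved with these points corrected.}

\bigskip
\centerline{\bf Une preuve courte de la convergence faible}
\centerline{\bf pour les fluides tournants non homog\`enes}
\medskip

{\small\noindent{\bf R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme de Gallagher et Saint-Raymond
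sur la limite de rotation rapide autour d'un vecteur variable. Les
oscillations sont d\'ecrites par un op\'erateur \`a trace qui commute avec
l'op\'erateur de Coriolis. Une solution explicite montre que la condition
d'adh\'erence de l'\'enonc\'e original, ainsi qu'une identit\'e qui en
d\'ecoule, doivent \^etre corrig\'ees.}

\section{Introduction}

This paper is concerned with the limit $\eps\to0$ in the system
\begin{equation}\label{NS}
\begin{aligned}
&\partial_t u+u\cdot\nabla u-\nu\Delta u+\frac1\eps\,u\wedge B+\nabla p=0
\quad\hbox{in }\R^+\times\Omega,\\
&\dv u=0,\qquad u_{|t=0}=u^0,
\end{aligned}
\end{equation}
which describes an incompressible fluid of viscosity $\nu>0$ in fast
rotation around a given vector field $B(x)$. Here
$\Omega=\Omega_h\times\Omega_3$, where $\Omega_h$ is $\R^2$ or a flat torus,
and $\Omega_3$ is $\R$ or the circle $\T$ of length one. Writing $P$ for the
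Leray projection, the singular term is $\eps^{-1}Lu$, with
$$Lu=P(u\wedge B).$$

For constant $B$ the Fourier transform diagonalizes $L$, and the limit is
well understood: see A.~Babin, A.~Mahalov and B.~Nicolaenko \cite{BMN},
E.~Grenier \cite{Gre}, I.~Gallagher \cite{Gal}, and the book \cite{CDGG}. The
case $B=b(x_1,x_2)e_3$ is the subject of Theorem~3 of I.~Gallagher and
L.~Saint-Raymond \cite{GSR}, announced in \cite{GSRnote}. They find a
two-dimensional Navier--Stokes equation where $b$ is locally constant, and a
heat equation where it is not. The journal version \cite{GSRjam} deals with
functions $b$ which are constant or have nondegenerate critical points.

The whole difficulty lies in the quadratic term. It is treated in \cite{GSR}
by the compensated compactness method of P.-L.~Lions and N.~Masmoudi
\cite{LM}. One splits the solution by means of the projection onto $\Ker L$,
whose continuity in Sobolev spaces has to be studied. One then derives a wave
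system for the oscillating part, regularizes it, estimates the commutators
with $b$, and rearranges the quadratic term component by component. Later
work on variable coefficients, such as \cite{FGGN,Fan}, also relies on a
regularized wave system, and we know of no other proof of the theorem.

The proof given here has none of these steps. It treats all components and
all regions of space at once, and the passage to the limit uses neither the
smoothness of $B$ nor a description of $\Ker L$.

\subsection{Weak limits of density matrices}

We combine two known ideas. The first comes from the RAGE theorem of quantum
mechanics, in the form used by J.~Lampart and M.~Lewin \cite{LL}. A weak limit
of time averaged density matrices is of trace class and commutes with the
generator of the motion. Its eigenspaces with nonzero eigenvalue are therefore
finite dimensional and invariant, whatever the spectrum of the generator may
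be. We apply this remark to
$$\int_0^T(\ue-\ul)(t,x)\otimes(\ue-\ul)(t,y)\,dt,$$
where $\ul$ is a weak limit of solutions $\ue$ of (\ref{NS}). The RAGE theorem
itself has been used for compressible rotating fluids in \cite{FGN}, to show
that waves disperse. Here they need not disperse.

The second idea is that $(u,v)\mapsto\int Lu\cdot v$ is a cocycle on the Lie
algebra of divergence free fields. It is known as the Lichnerowicz cocycle;
see C.~Vizman \cite{Viz} for its link with the inviscid form of (\ref{NS}). We
deduce from the cocycle identity that a finite dimensional space of waves
exerts no force on $\Ker L$. For constant $B$ this cancellation goes back to
H.~P.~Greenspan \cite{Green}. Both ingredients are proved below.

\subsection{Main results}

Let $\HH$ and $\VV$ be the spaces of divergence free fields in $L^2(\Omega)$
and $H^1(\Omega)$. We write $(u|v)=\int_\Omega u\cdot v$, and $(u|v)_\VV$ for
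the $H^1$ scalar product. The index $h$ refers to the first two coordinates,
and $\nabla_h^\perp=(\partial_2,-\partial_1)$. If $B$ is bounded, then $L$ is
bounded and skew-symmetric on $\HH$. We denote by $\Pi$ the orthogonal
projection of $L^2(\Omega)$ onto $\Ker L$, and we set
$$\NN=\VV\cap\Ker L.$$
For $u,v,\phi\in\VV$, let
$$Q_\phi(u,v)=\int_\Omega(u\cdot\nabla\phi)\cdot v,\qquad
F_\phi(u)=Q_\phi(u,u)-\nu(\nabla u|\nabla\phi).$$
Weak solutions of (\ref{NS}) are understood in the sense of Leray. Thus
$\ue\in L^\infty(\R^+,\HH)\cap L^2_{loc}(\R^+,\VV)$, and for $t\geq0$ and
$\phi\in\VV$,
\begin{gather}
\|\ue(t)\|_{L^2}^2+2\nu\int_0^t\|\nabla\ue\|_{L^2}^2\,ds\leq\|u^0\|_{L^2}^2,
\label{energy}\\
(\ue(t)|\phi)=(u^0|\phi)+\frac1\eps\int_0^t(\ue|L\phi)\,ds
+\int_0^tF_\phi(\ue)\,ds.\label{weak}
\end{gather}
The averaged problem is to find
$\ul\in L^\infty(\R^+,\HH)\cap L^2_{loc}(\R^+,\NN)$ such that, for every
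$\Phi\in\NN$ and almost every $t$,
$$(\ul(t)|\Phi)=(u^0|\Phi)+\int_0^tF_\Phi(\ul)\,ds.\leqno(\cL)$$
Our first statement allows the direction of $B$ to vary.

\begin{Thm}\label{thm:general}
Let $B\in L^\infty(\Omega)$ be divergence free, let $u^0\in\HH$, and for each
$\eps>0$ let $\ue$ be a weak solution of (\ref{NS}). Then every weak limit
point of $(\ue)$ in $L^2_{loc}(\R^+\times\Omega)$, as $\eps\to0$, solves
$(\cL)$.
\end{Thm}

For a smooth function $b$ on $\Omega_h$, let $\cO=\{\nabla_hb\neq0\}$ and let
$\cS$ be the interior of $\Omega_h\setminus\cO$. The geometric hypotheses of
\cite{GSR} are the following.
\begin{itemize}
\item[(H0)] $\cO\cup\cS$ has full measure in $\Omega_h$.
\item[(H1)] $\cS$ is a smooth domain.
\item[(H2)] Each connected component $\cO_j$ of $\cO$ has a smooth coordinate
$\sigma_j$ such that $(b,\sigma_j)$ is a diffeomorphism of $\cO_j$ onto a
product $I_j\times\Sigma_j$.
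\end{itemize}
We shall see that $\Sigma_j$ is necessarily a circle. We need these hypotheses
only to interpret $(\cL)$.

\begin{Thm}\label{thm:vertical}
Let $B=b(x_h)e_3$, where $b$ is bounded and $b\neq0$ almost everywhere. Let
$u^0\in\HH$, and for each $\eps>0$ let $\ue$ be a weak solution of (\ref{NS}).
Then $(\cL)$ has a unique solution $\ul$, and the whole family $(\ue)$
converges to $\ul$ weakly in $L^2_{loc}(\R^+\times\Omega)$. If $\Omega_3=\R$,
then $\ul=0$. If $\Omega_3=\T$, then $\partial_3\ul=0$, $\dv_h\ul_h=0$, and in
$\R^+\times\Omega_h$
\begin{equation}\label{third}
\partial_t\ul_3-\nu\Delta_h\ul_3+\ul_h\cdot\nabla_h\ul_3=0,\qquad
\ul_{3|t=0}=\int_\T u^0_3\,dx_3.
\end{equation}
Suppose moreover that $b-b_0\in C_c^\infty(\Omega_h)$ for some constant $b_0$.
\begin{itemize}
\item In $\cO$ one has $\partial_t\ul_h-\nu\Pi\Delta_h\ul_h=0$, in the sense
that
\begin{equation}\label{heat}
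(\ul_h(t)|\Phi_h)+\nu\int_0^t(\nabla_h\ul_h|\nabla_h\Phi_h)\,ds=(u^0_h|\Phi_h)
\end{equation}
for all $(\Phi_h,0)\in\NN$ vanishing almost everywhere outside $\cO$. If (H2)
holds and the level curves of $b$ in $\cO$ are contractible in $\Omega_h$
(which is automatic in $\R^2$), then $\Pi$ extends to $\cD'(\cO)$ and the
equation holds in the sense of distributions.
\item In $\cS$ one has
\begin{equation}\label{NS2D}
\partial_t\ul_h-\nu\Delta_h\ul_h+\ul_h\cdot\nabla_h\ul_h=-\nabla_hp,\qquad
\ul_{h|t=0}=\int_\T u^0_h\,dx_3,
\end{equation}
in the weak sense, that is, against divergence free fields in
$C_c^\infty(\cS)$. (In the periodic case $\cS$ is regarded here as a subset of
$\R^2$.) Under (H0) and (H1), for almost every $t$, the Dirichlet trace of
$\ul_h$ on $\partial\cS$ equals its trace from the other side, and its normal
component is zero.
\end{itemize}
\end{Thm}

Theorem~3 of \cite{GSR} makes two further assertions. Its Dirichlet condition
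is the homogeneous one (see \cite[Section~4.3]{GSR}), and it contains an
identity derived from that condition:
\begin{equation}\label{false}
\ul_{h|\partial\cS}=0,\qquad
-(\Pi\Delta_h\ul_h|\ul_h)_{L^2(\cO)}=\|\nabla_h\ul_h\|^2_{L^2(\cO)}.
\end{equation}
We do not prove these, because they are false.

\begin{Prop}\label{prop:example}
On $\R^2\times\T$ there are a positive function $b\in1+C_c^\infty(\R^2)$
satisfying (H0)--(H2), and a smooth Leray solution of (\ref{NS}) independent
of $\eps$, for which both assertions in (\ref{false}) fail.
\end{Prop}

\begin{Rem}
The first assertion in (\ref{false}) is replaced by the boundary conditions of
Theorem~\ref{thm:vertical}. No information on the limit is missing, since
$(\cL)$ determines it. The second one is true on the whole of $\Omega_h$. For
$f\in H^{-1}$, let $\Pi f$ be the restriction of $f$ to $\NN$, which is
consistent with the definition of $\Pi$ on $L^2$. As $(\ul_h,0)\in\NN$ by
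Proposition~\ref{prop:kernel} below,
$$-\langle\Pi\Delta_h\ul_h,\ul_h\rangle=\|\nabla_h\ul_h\|^2_{L^2(\Omega_h)}.$$
This is the identity of \cite{GSR} when (H0) holds and $\cS$ is empty. The two
precautions taken in Theorem~\ref{thm:vertical} for the torus are also needed:
see Remark~\ref{rem:torus}.
\end{Rem}

Section~\ref{sec:L} collects the facts we need about $L$.
Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}. In
Section~\ref{sec:vertical} we obtain Theorem~\ref{thm:vertical} by choosing
test fields in $(\cL)$, and we prove Proposition~\ref{prop:example}.

\section{Study of the Coriolis operator}\label{sec:L}

From now on $B$ is bounded and divergence free.

\subsection{Consequences of the energy estimate}

By (\ref{energy}), the family $(\ue)$ is bounded in $L^\infty(\R^+,\HH)$ and
in $L^2(0,T;\VV)$ for every $T$. We fix a limit point $\ul$, and a sequence
$\eps\to0$ along which $\ue\rightharpoonup\ul$ in each $L^2(0,T;\VV)$. Since
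$\|u\|_{L^4}^2\leq C\|u\|_{L^2}^{1/2}\|u\|_\VV^{3/2}$, for each $\phi\in\VV$
\begin{equation}\label{bound}
F_\phi(\ue)\ \hbox{ is bounded in }L^{4/3}(0,T).
\end{equation}

\begin{Lem}\label{lem:slow}
For almost every $t$, $\ul(t)\in\NN$. If $\Phi\in\NN$, then
$(\ue|\Phi)\to(\ul|\Phi)$ in $L^\infty(0,T)$.
\end{Lem}

\begin{proof}
Multiply (\ref{weak}) by $\eps$ and let $\eps\to0$. This gives
$\int_0^t(\ul|L\phi)\,ds=0$ for all $t$ and all $\phi\in\VV$, so $L\ul=0$. If
$\Phi\in\NN$, then $(\ue|\Phi)$ is bounded in $W^{1,4/3}(0,T)$ by (\ref{weak})
and (\ref{bound}), and Ascoli's theorem applies.
\end{proof}

\subsection{A cyclic identity}

The bracket $[u,v]=u\cdot\nabla v-v\cdot\nabla u$ is continuous from
$\VV\times\VV$ to $L^{4/3}(\Omega)$. Here is the cocycle identity, with the
regularity we need.

\begin{Lem}\label{lem:cyclic}
If $u,v,w$ and $Lu,Lv,Lw$ belong to $\VV$, then
$$(Lu|[v,w])+(Lv|[w,u])+(Lw|[u,v])=0.$$
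\end{Lem}

\begin{proof}
We claim that, almost everywhere,
\begin{equation}\label{det}
\det(u,B,[v,w])+\det(v,B,[w,u])+\det(w,B,[u,v])=B\cdot\nabla\det(u,v,w).
\end{equation}
Let $M$ be the matrix $z\mapsto z\cdot\nabla u$. As $\tr M=0$, the terms on
the left in which $u$ is differentiated add up to
$$\det(v,B,Mw)+\det(Mv,B,w)=-\det(v,MB,w)=\det(B\cdot\nabla u,v,w).$$
Summing over cyclic permutations gives (\ref{det}). The right-hand side of
(\ref{det}) has integral zero, because $\det(u,v,w)\in W^{1,1}(\Omega)$ and
$\dv B=0$.

It remains to see that $(u\wedge B|[v,w])=(Lu|[v,w])$, and likewise for the
other two terms. The field $g=u\wedge B-Lu$ lies in $L^2\cap L^4$ and is
orthogonal to $\HH$. If $v,w\in\VV\cap H^3$, then $[v,w]=\rot(w\wedge v)$
belongs to $\HH$, so $(g|[v,w])=0$. By density this holds for all $v,w\in\VV$.
\end{proof}

\subsection{Description of the kernel}

The next result is essentially \cite[Proposition~2.2]{GSR}, to which a mean
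value condition must be added on the torus. It is used only in
Section~\ref{sec:vertical}.

\begin{Prop}\label{prop:kernel}
Let $B=b(x_h)e_3$ with $b\neq0$ almost everywhere. If $\Omega_3=\R$, then
$\Ker L=\{0\}$. If $\Omega_3=\T$, then $\Ker L$ consists of the fields
$v\in L^2(\Omega)$ such that
$$\partial_3v=0,\qquad\dv_hv_h=0,\qquad\dv_h(bv_h)=0,$$
and, if $\Omega_h$ is a torus, $\int bv_h=0$. For smooth $b$ the third
condition may be replaced by $v_h\cdot\nabla_hb=0$.
\end{Prop}

\begin{proof}
By Fourier analysis, a field $g\in L^2(\Omega)$ satisfies $Pg=0$ if and only
if $\rot g=0$ and, when $\Omega$ is compact, $\int g=0$. For
$g=v\wedge B=(bv_2,-bv_1,0)$ we have
$\rot g=(\partial_3(bv_h),-\dv_h(bv_h))$. Thus $Lv=0$ implies that $v_h$ does
not depend on $x_3$, and then $\partial_3^2v_3=0$ since $\dv v=0$. Being
periodic or square integrable in $x_3$, the function $v_3$ does not depend on
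$x_3$ either. All the assertions follow.
\end{proof}

\section{The case of a divergence free vector field $B$:\\
the averaged equation}\label{sec:general}

In this section we prove Theorem~\ref{thm:general}. We fix $T>0$.

\subsection{Description of the oscillations}

A bilinear form on $\VV$ is called compact if it can be written $(Ku|v)_\VV$
with $K$ a compact operator. Equivalently, it is a norm limit of finite sums
of forms $(u|\phi)_\VV(v|\psi)_\VV$. The following lemma uses only the weak
convergence of $\ue$ in $L^2(0,T;\VV)$.

\begin{Lem}\label{lem:defect}
There are fields $f_k\in\VV$, pairwise orthogonal in $L^2$ and with
$\sum_k\|f_k\|_\VV^2<\infty$, such that, along a subsequence,
\begin{equation}\label{defect}
\int_0^Tq(\ue,\ue)\,dt\longrightarrow\int_0^Tq(\ul,\ul)\,dt+\sum_kq(f_k,f_k)
\end{equation}
for every compact bilinear form $q$ on $\VV$.
\end{Lem}

\begin{proof}
Write $\ue=\ul+w_\eps$. The cross terms tend to zero by weak convergence, so
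we have to find the limit of $\int_0^Tq(w_\eps,w_\eps)\,dt$. Define
nonnegative symmetric operators $R_\eps$ on $\VV$ by
$$(R_\eps\phi|\psi)_\VV=\int_0^T(w_\eps|\phi)_\VV\,(w_\eps|\psi)_\VV\,dt.$$
Then $\|R_\eps\|\leq\tr R_\eps=\int_0^T\|w_\eps\|_\VV^2\,dt\leq C$. As $\VV$
is separable, a subsequence converges in the weak operator topology to some
$R\geq0$, and $\tr R\leq C$ by Fatou's lemma. In particular $R^{1/2}$ is
compact. The compact symmetric form $(R^{1/2}\phi|R^{1/2}\psi)$, built with
the $L^2$ scalar product, is therefore diagonal in some orthonormal basis
$(g_k)$ of $\VV$.

Set $f_k=R^{1/2}g_k$. These fields are orthogonal in $L^2$, and
$\sum_k\|f_k\|_\VV^2=\tr R$. Parseval's identity gives
$$\sum_k(f_k|\phi)_\VV(f_k|\psi)_\VV=(R\phi|\psi)_\VV,$$
which is (\ref{defect}) for $q(u,v)=(u|\phi)_\VV(v|\psi)_\VV$. Every term in
(\ref{defect}) is linear in $q$ and bounded by $C\|q\|$, uniformly in $\eps$,
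so the result extends to all compact $q$.
\end{proof}

For $\gamma>0$, let $E_\gamma$ be the span of those $f_k$ for which
$\|f_k\|_{L^2}^2=\gamma$. It is a finite dimensional subspace of $\VV$. We now
use the equation.

\begin{Prop}\label{prop:invariant}
The operator $L$ maps each $E_\gamma$ bijectively onto itself.
\end{Prop}

\begin{proof}
Let $\phi,\psi\in\VV$ and $q(u,v)=(u|L\phi)(v|\psi)+(u|\phi)(v|L\psi)$. By
(\ref{weak}) and the product rule for absolutely continuous functions,
$$q(\ue,\ue)=\eps\frac d{dt}\big[(\ue|\phi)(\ue|\psi)\big]
-\eps F_\phi(\ue)(\ue|\psi)-\eps(\ue|\phi)F_\psi(\ue).$$
Hence $\int_0^Tq(\ue,\ue)\,dt=O(\eps)$ by (\ref{energy}) and (\ref{bound}).
Also $q(\ul,\ul)=0$, since $L\ul=0$. So (\ref{defect}) gives
$$0=\sum_kq(f_k,f_k)=\big((\Gamma L-L\Gamma)\phi\,\big|\,\psi\big),
\qquad\hbox{where }\ \Gamma\phi=\sum_k(\phi|f_k)f_k.$$
Thus the bounded operators $L$ and $\Gamma$ commute on $\HH$. As the $f_k$ are
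orthogonal, $E_\gamma=\Ker(\Gamma-\gamma)$, and so $LE_\gamma\subset E_\gamma$.

Suppose that $\Phi\in E_\gamma$ and $L\Phi=0$. Then $\Phi\in\NN$. Take
$q(u,v)=(u|\Phi)(v|\Phi)$ in (\ref{defect}). Lemma~\ref{lem:slow} shows that
$0=\sum_k(f_k|\Phi)^2=\gamma\|\Phi\|_{L^2}^2$. So $L$ is injective on
$E_\gamma$, hence bijective.
\end{proof}

\subsection{Absence of coupling}

\begin{Prop}\label{prop:coupling}
Let $E\subset\VV$ be a finite dimensional space which $L$ maps bijectively
onto itself, and let $(v_i)$ be a basis of $E$, orthonormal in $L^2$. Then
$\sum_iQ_\Phi(v_i,v_i)=0$ for every $\Phi\in\NN$.
\end{Prop}

\begin{proof}
Lemma~\ref{lem:cyclic} with $w=\Phi$ says that the form
$\beta(u,v)=([\Phi,u]|Lv)$ is symmetric on $E$. Let $L^{-1}$ be the inverse of
$L$ on $E$. Since $(\Phi\cdot\nabla u|u)=0$, we have
$Q_\Phi(u,u)=-([\Phi,u]|u)=-\beta(u,L^{-1}u)$ for $u\in E$. Therefore
$$\sum_iQ_\Phi(v_i,v_i)=-\sum_{i,j}(L^{-1}v_i|v_j)\,\beta(v_i,v_j)=0,$$
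because the first factor is skew-symmetric in $(i,j)$ and the second is
symmetric.
\end{proof}

\subsection{Taking the limit}

Let $\Phi\in\NN$. The form $Q_\Phi$ is compact. Indeed, for a matrix field $M$
the form $\int Mu\cdot v$ has norm at most $C\|M\|_{L^2}$ on $\VV$, since
$\VV\subset L^4$. It is compact for $M\in C_c^\infty$ by Rellich's theorem,
hence for all $M\in L^2$.

We may thus take $q=Q_\Phi$ in (\ref{defect}). The series
$\sum_kQ_\Phi(f_k,f_k)$ converges absolutely. Group its terms according to the
value $\gamma$ of $\|f_k\|^2_{L^2}$. For $\gamma>0$ the corresponding fields
$\gamma^{-1/2}f_k$ form an orthonormal basis of $E_\gamma$, so each group has
sum zero by Propositions~\ref{prop:invariant} and~\ref{prop:coupling}. The
viscous term being linear, we obtain
$$\int_0^TF_\Phi(\ue)\,dt\longrightarrow\int_0^TF_\Phi(\ul)\,dt$$
along a subsequence, for every $T$. For almost every $T$ we also have
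$(\ue(T)|\Phi)\to(\ul(T)|\Phi)$ along the full sequence, by
Lemma~\ref{lem:slow}. Hence (\ref{weak}) with $\phi=\Phi$ yields $(\cL)$, and
Theorem~\ref{thm:general} is proved. \qed

\section{The case of a vertical vector field $B$:\\
heat and 2D Navier--Stokes equations}\label{sec:vertical}

We turn to Theorem~\ref{thm:vertical}. The field $B=b(x_h)e_3$ is divergence
free, so Theorem~\ref{thm:general} applies. If $\Omega_3=\R$, then
$\NN=\{0\}$ and there is nothing more to prove. We assume from now on that
$\Omega_3=\T$.

\subsection{Uniqueness for the averaged equation}

The elements of $\NN$ depend only on $x_h$, so they satisfy Ladyzhenskaya's
inequality $\|v\|_{L^4}^2\leq C\|v\|_{L^2}\|v\|_\VV$. The time derivative of a
solution of $(\cL)$ therefore belongs to $L^2_{loc}(\R^+,\NN')$. Let
$\overline\NN$ be the closure of $\NN$ in $L^2$. We recall the Lions--Magenes
lemma \cite[Chapter~III, Lemma~1.2]{Tem}: if $w\in L^2(0,T;\NN)$ and
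$\partial_tw\in L^2(0,T;\NN')$, then $w\in C([0,T],\overline\NN)$ and
$\frac d{dt}\|w\|_{L^2}^2=2\langle\partial_tw,w\rangle$.

The difference $w=u-v$ of two solutions of $(\cL)$ thus satisfies $w(0)=0$ and
$$\frac12\frac d{dt}\|w\|_{L^2}^2+\nu\|\nabla w\|_{L^2}^2=-Q_u(w,w)
\leq C\|\nabla u\|_{L^2}\|w\|_{L^2}\|w\|_\VV.$$
Hence
$\frac d{dt}\|w\|^2_{L^2}\leq C(1+\|\nabla u\|_{L^2}^2)\|w\|_{L^2}^2$, and
$w=0$ by Gronwall's lemma. So $(\ue)$ has exactly one limit point, and the
whole family converges.

By Proposition~\ref{prop:kernel}, $\alpha(x_h)e_3\in\NN$ for every
$\alpha\in H^1(\Omega_h)$. These test fields give (\ref{third}). In the rest of
the paper $b-b_0\in C_c^\infty(\Omega_h)$.

\subsection{The heat equation on $\cO$}

Let $\Phi=(\Phi_h,0)\in\NN$ vanish almost everywhere outside $\cO$. In $\cO$,
the plane vectors $\Phi_h$ and $\ul_h$ are both orthogonal to $\nabla_hb\neq0$.
They are therefore parallel almost everywhere in $\Omega_h$, and
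$$Q_\Phi(\ul,\ul)=-\int(\ul_h\cdot\nabla_h\ul_h)\cdot\Phi_h
=-\int(\Phi_h\cdot\nabla_h\ul_h)\cdot\ul_h=0.$$
So $(\cL)$ reduces to (\ref{heat}). The next lemma allows us to define $\Pi$
on $\cD'(\cO)$ by transposition. Taking $\Phi_h=\Pi\psi$ in (\ref{heat}) and
using $\Pi\ul_h=\ul_h$, we then get $\partial_t\ul_h-\nu\Pi\Delta_h\ul_h=0$ in
the sense of distributions. (We identify a plane field $\psi$ with $(\psi,0)$.)

\begin{Lem}
Assume (H2), and that the level curves of $b$ in $\cO$ are contractible in
$\Omega_h$. Then $\Pi$ maps $C_c^\infty(\cO,\R^2)$ continuously into itself.
\end{Lem}

\begin{proof}
It suffices to consider $\psi$ supported in one component $\cO_j$. By Sard's
theorem, the interval $I_j$ contains a regular value $s\neq b_0$ of $b$. The
set $\{b=s\}$ is a compact subset of $\cO$, so $\{b=s\}\cap\cO_j$ is compact.
Hence $\Sigma_j$, which is connected, is a circle.

Let $X=\nabla_h^\perp b$, and write $dx_h=J\,ds\,d\sigma$ in the coordinates
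$(s,\sigma)=(b,\sigma_j)$. Then $JX=\pm\partial_\sigma x_h$. If $v\in\Ker L$,
then $v_h=gX$ in $\cO_j$ for some scalar $g$, and
$X\cdot\nabla_hg=\dv_hv_h=0$. So $g$ depends only on $s$. Define
$$\Phi_h={\bf 1}_{\cO_j}G(b)X,\qquad
G(s)=\frac{\int_{\Sigma_j}\psi\cdot X\,J\,d\sigma}
{\int_{\Sigma_j}|X|^2J\,d\sigma}.$$
This field belongs to $C_c^\infty(\cO_j)$ and depends continuously on $\psi$.
By Fubini's theorem, $\psi-\Phi_h$ is orthogonal to $\Ker L$. Finally $\Phi_h$
is divergence free and orthogonal to $\nabla_hb$, and
$$\int b\,\Phi_h\,dx_h=\pm\int_{I_j}sG(s)
\Big(\int_{\Sigma_j}\partial_\sigma x_h\,d\sigma\Big)ds=0$$
because the level curves are contractible. So $\Phi_h\in\Ker L$, and
$\Pi\psi=\Phi_h$.
\end{proof}

\subsection{The 2D Navier--Stokes equation on $\cS$}

Regard $\cS$ as an open subset of $\R^2$, and let $\psi\in C_c^\infty(\cS,\R^2)$
be divergence free. Then $b\psi$ is divergence free with compact support, and
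so has integral zero. By Proposition~\ref{prop:kernel} the field $\psi$,
periodized if $\Omega_h$ is a torus, belongs to $\NN$. For these test fields
$(\cL)$ is the weak formulation of (\ref{NS2D}), the pressure being given as
usual by de Rham's theorem.

Now assume (H0) and (H1), and let $v\in\NN$. Since $v_h\in H^1(\Omega_h)$, its
traces from the two sides of $\partial\cS$ agree. Let $U$ be a small
neighbourhood of a point of $\partial\cS$, such that $U\cap\cS$ is connected,
and let $s$ be the value of $b$ on $U\cap\cS$. The fields $e^{-m(b-s)^2}v_h$
are divergence free, because $v_h\cdot\nabla_hb=0$. Letting $m\to\infty$, we
get
$$\dv_h({\bf 1}_{\{b=s\}}v_h)=0.$$
The set $\{b=s\}\cap\cO$ is a smooth curve, so it has measure zero. By (H0),
${\bf 1}_{\{b=s\}}={\bf 1}_\cS$ almost everywhere in $U$. Thus
$\dv_h({\bf 1}_\cS v_h)=0$ in $U$, which means that the normal trace of $v_h$
vanishes on $U\cap\partial\cS$. Applying this to $v=\ul(t)$ completes the proof
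of Theorem~\ref{thm:vertical}. \qed

\subsection{Remarks concerning the boundary conditions}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
In polar coordinates $(r,\theta)$ on $\R^2$, let $b=1+e^{-1/(1-r^2)}$ for $r<1$
and $b=1$ for $r\geq1$. Then $\cO=\{0<r<1\}$ and $\cS=\{r>1\}$, and
(H0)--(H2) hold with $\sigma=\theta$. Set
$$u=f(t,r)\,e_\theta,\qquad f=r\tau^{-2}e^{-r^2/\tau},\qquad\tau=1+4\nu t.$$
As $u_h=\frac12\nabla_h^\perp(\tau^{-1}e^{-r^2/\tau})$, this field is smooth,
rapidly decreasing and divergence free, and $\partial_tu=\nu\Delta u$. The
fields $u\cdot\nabla u=-r^{-1}f^2e_r$ and $u\wedge B=bf\,e_r$ are gradients of
radial functions. Hence $u$ is a Leray solution of (\ref{NS}) for every
$\eps$, and $\ul=u$. It does not vanish on $\partial\cS=\{r=1\}$ at any time.

Moreover $\Delta u=\nu^{-1}\partial_tf\,e_\theta$ belongs to $\Ker L$, so
$\Pi\Delta u=\Delta u$. Green's formula gives
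$$\|\nabla_hu_h\|^2_{L^2(\cO)}+(\Pi\Delta_hu_h|u_h)_{L^2(\cO)}
=2\pi(f\partial_rf)(t,1)=2\pi\tau^{-4}e^{-2/\tau}\Big(1-\frac2\tau\Big),$$
which is nonzero unless $\tau=2$.
\end{proof}

The no-slip condition is inferred in \cite{GSR} from the formula
$\ul_h=G(b)\nabla_h^\perp b$ in $\cO$ and the vanishing of $\nabla_hb$ on
$\partial\cS$. The example shows that $G(b)$ may be unbounded there.

\begin{Rem}\label{rem:torus}
Let $\Omega_h=\T\times\T$, and let $b=b(x_1)$ be smooth, positive and
nonconstant. By Proposition~\ref{prop:kernel}, the field $be_2$ is orthogonal
to $\Ker L$, and for $f=f(x_1)$
$$\Pi(fe_2)=\Big(f-b\,\frac{\int bf}{\int b^2}\Big)e_2.$$
So $\Pi$ does not preserve compact supports in $\cO$, and cannot be extended
to $\cD'(\cO)$ by transposition. This is why the heat equation has to be read
as (\ref{heat}) when level curves wind around the torus. For shear data the
solution of $(\cL)$ is $f(t,x_1)e_2$, where
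$$\partial_tf-\nu\partial_1^2f=c(t)\,b,\qquad\int bf=0,\qquad
c(t)=-\nu\,\frac{\int b''f}{\int b^2},$$
and $c$ is nonzero in general. Where $b$ is locally constant, the right-hand
side is the gradient of a function linear in $x_2$. The pressure in
(\ref{NS2D}) therefore need not be periodic, although its gradient is.
\end{Rem}

\end{document}
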